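\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Sn}{\mathbb{S}^{n-1}}
\newcommand{\oo}{\mathbf{1}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\HH}{\mathcal{H}}

\begin{document}

\title[Pairwise intersecting bodies]{A Brunn--Minkowski inequality for pairwise intersecting bodies}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Brunn--Minkowski inequality bounds from below the measure of the
positions in which two convex bodies meet. We study the positions in which
several bodies meet pairwise.

In the first part we prove the sharp lower bound for any number of bodies
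that belong to at most two homothety classes. For three or more bodies the
only extremizers are homothetic parallelotopes. We also give a version in
which one body is replaced by a log-concave function.

In the second part we deduce that in every dimension, and for every sample
size, the relative diameter of a random sample from a convex body is
stochastically largest for the cube. We also prove a sharp reverse Riesz
inequality for decreasing functions of a norm.
\end{abstract}

\maketitle

\section{Pairwise intersecting translates}\label{sec:intro}

This section introduces a many-body version of the Brunn--Minkowski
inequality, whose proof occupies Sections \ref{sec:merging} and
\ref{sec:equality}. The applications to random points have their own
background. They are introduced in Section \ref{sec:random} and proved in
Section \ref{sec:cube}.

A \emph{convex body} is a compact convex subset of $\RR^n$ that has interior
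points. We write $|K|$ for its volume, $h_K$ for its support function and
$w_K(u)=h_K(u)+h_K(-u)$ for its width. Two bodies are \emph{homothetic} if
one is a translate of a positive multiple of the other. The surface area
measure $S_K$ is the image of the Hausdorff measure $\HH^{n-1}$ on
$\partial K$ under the outer unit normal $n_K$. All the classical facts we
use can be found in \cite{SchneiderBook}. The main one is the
Brunn--Minkowski inequality
\begin{equation}\label{eq:BM}
|K+L|^{1/n}\ge |K|^{1/n}+|L|^{1/n},
\end{equation}
where equality holds for convex bodies exactly when they are homothetic.

Our starting point is the work of Rotem \cite{Rotem} on the functional side
of this theory. There Minkowski addition is replaced by the sup-convolution
\[
(f\star g)(x)=\sup_{y\in\RR^n}f(y)g(x-y),
\]
and the surface area measure of a log-concave function $f$ describes the
first variation of integrals such as $\int f\star\oo_{tK}$. One motivation
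for \cite{Rotem} was the search for inequalities stronger than
\eqref{eq:BM}. Proofs of the two best known candidates appeared in 2026: the
logarithmic Brunn--Minkowski inequality (\cite{OpenAIlog}, \cite{LSX}) and
Dar's inequality (\cite{LLSY}). Both concern two bodies. Here we extend
\eqref{eq:BM} in another direction, by increasing the number of bodies.

The set $L-K$ consists of those $x$ for which $x+K$ meets $L$. This suggests
the following definition:

\begin{defn}
For $m\ge1$ and convex bodies $K_0,\dots,K_m\subseteq\RR^n$, let
$P(K_0,\dots,K_m)$ be the set of all $(x_1,\dots,x_m)\in\RR^{nm}$ such that,
with $x_0=0$,
\[
(x_i+K_i)\cap(x_j+K_j)\ne\emptyset\qquad\text{for all }0\le i<j\le m .
\]
We normalize its volume by setting
\[
\Phi(K_0,\dots,K_m)=\frac{|P(K_0,\dots,K_m)|}{|K_0|\cdots|K_m|}.
\]
\end{defn}

The conditions say that $x_i-x_j\in K_j-K_i$, so $P$ is compact and convex.
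They only involve differences, and imposing $x_i=0$ instead of $x_0=0$ is a
linear change of variables with determinant $\pm1$. Hence $\Phi$ is
symmetric in its arguments. It is also unchanged when any of the bodies is
translated.

In this notation \eqref{eq:BM}, applied to $K_0$ and $-K_1$, reads
$\Phi(K_0,K_1)^{1/n}\ge|K_0|^{-1/n}+|K_1|^{-1/n}$. This is the case $m=1$ of
our main theorem:

\begin{thm}\label{thm:main}
Let $K_0,\dots,K_m\subseteq\RR^n$, $m\ge1$, be convex bodies that belong to
at most two homothety classes. Then
\begin{equation}\label{eq:main}
\Phi(K_0,\dots,K_m)^{1/n}\ge\sum_{i=0}^m|K_i|^{-1/n}.
\end{equation}
Equivalently,
\[
|P(K_0,\dots,K_m)|^{1/n}\ge\sum_{i=0}^m\prod_{j\ne i}|K_j|^{1/n}.
\]
For $m\ge2$, equality holds if and only if the bodies are homothetic
parallelotopes.
\end{thm}

No symmetry or centering is assumed, and neither the sizes of the bodies nor
the two shapes are restricted. We do not know whether \eqref{eq:main} holds
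for three or more different shapes.

The closest earlier construction is due to Schneider \cite{Schneider70}, who
considered the positions in which $m+1$ translates of a body $K$ have a
\emph{common} point. This is the $m$-th order difference body of $K$; see
\cite{HLPRY} for the recent theory. Schneider conjectured that for $n\ge3$
and $m\ge2$ its volume is minimized, for given $|K|$, by ellipsoids. Boxes
with parallel edges that meet pairwise have a common point, so the two
constructions agree on the extremizers of Theorem \ref{thm:main}. However,
\eqref{eq:main} is false for the common point version, as we check in Remark
\ref{rem:common}. The theorem therefore cannot be proved by passing to that
smaller set.

We derive Theorem \ref{thm:main} from a monotonicity principle, in which the
other bodies are arbitrary:

\begin{thm}\label{thm:merge}
Fix $k\ge0$, convex bodies $K,L_0,\dots,L_k\subseteq\RR^n$ and $a,b>0$. Then
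\[
\Phi(L_0,\dots,L_k,aK,bK)\ge\Phi\Big(L_0,\dots,L_k,\frac{ab}{a+b}K\Big).
\]
If $k=0$ and equality holds, then $K$ is a parallelotope.
\end{thm}

The same principle gives a sharp inequality for the sup-convolutions
mentioned above:

\begin{thm}\label{thm:functional}
Let $f$ be an upper semi-continuous log-concave function on $\RR^n$ with
$0<\int f<\infty$, let $K$ be a convex body, and write
$f_t=f\star\oo_{-tK}$. Fix $m\ge2$ and $r_1,\dots,r_m>0$, and define $r$ by
$1/r=\sum_i1/r_i$. Let $\Omega\subseteq\RR^{nm}$ be the set of all
$(x_1,\dots,x_m)$ for which the bodies $x_i+r_iK$ meet pairwise. Then
\[
\int_\Omega\min_{1\le i\le m}f_{r_i}(x_i)\dd x
\ge\frac{|r_1K|\cdots|r_mK|}{|rK|}\int_{\RR^n} f_r .
\]
Equality is possible only if $K$ is a parallelotope. It holds when $K$ and
the sets $\{f\ge s\}$, $0<s<\max f$, are parallelotopes with the same edge
directions.
\end{thm}

\section{Merging two homothetic bodies}\label{sec:merging}

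The inequality in Theorem \ref{thm:merge} comes from applying \eqref{eq:BM}
on the fibers of a linear projection, to each fiber and its reflection. The
device itself is classical. It underlies the rearrangement inequality of
Brascamp, Lieb and Luttinger \cite{BLL}, and it appears as fiber
symmetrization in \cite{BGG} and \cite{HLPRY}. What is specific to our
problem is the choice of the projection and of the weights.

\begin{lem}\label{lem:fiber}
Let $K$ be a convex body and let $A\subseteq\RR^n$ be compact and convex. Fix
$a,b>0$ and put $r=ab/(a+b)$. Let $Q$ be the set of all $(p,q)\in\RR^{2n}$
such that
\[
p\in A-(a-r)K,\qquad q\in A-(b-r)K,\qquad (p+aK)\cap(q+bK)\ne\emptyset .
\]
Then $|Q|\ge(a+b)^n|K||A|$. If equality holds, then for almost every
$z\in\RR^n$ the set $K\cap(\frac1rA+z)$ is centrally symmetric or has no
interior points.
\end{lem}

\begin{proof}
We use the coordinates $(v,d)$ on $\RR^{2n}$ defined by
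\[
p=v+\frac{a}{a+b}\,d,\qquad q=v-\frac{b}{a+b}\,d .
\]
This change of variables preserves volume. Hence $|Q|=\int|Q_v|\dd v$, where
$Q_v$ is the set of all $d$ for which $(p,q)\in Q$. Define
\[
F_v=\{x\in K:\ v+rx\in A\}=K\cap\tfrac1r(A-v).
\]
We claim that
\begin{equation}\label{eq:inclusion}
bF_v-aF_v\subseteq Q_v .
\end{equation}
Indeed, take $x,x'\in F_v$ and $d=bx-ax'$. Since $a-r=a^2/(a+b)$ and
$b-r=b^2/(a+b)$, we have
\begin{align*}
p&=(v+rx)-(a-r)x'\in A-(a-r)K,\\
q&=(v+rx')-(b-r)x\in A-(b-r)K .
\end{align*}
Moreover $p-q=d$, so the point $p+ax'=q+bx$ belongs to both $p+aK$ and
$q+bK$. This proves \eqref{eq:inclusion}.

By \eqref{eq:inclusion} and \eqref{eq:BM} we have
\begin{equation}\label{eq:fiberBM}
|Q_v|\ge|bF_v-aF_v|\ge(a+b)^n|F_v|,
\end{equation}
which is trivially true also when $|F_v|=0$. By Fubini's theorem
\[
\int_{\RR^n}|F_v|\dd v=\int_K|A-rx|\dd x=|K||A|,
\]
and the inequality follows.

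If equality holds, then it holds in \eqref{eq:fiberBM} for almost every $v$.
If for such a $v$ the set $F_v$ has interior points, then $F_v$ and $-F_v$
are homothetic. They have the same volume, so they are translates and $F_v$
is centrally symmetric. It remains to put $z=-v/r$.
\end{proof}

\begin{proof}[Proof of the inequality in Theorem \ref{thm:merge}]
Put $r=ab/(a+b)$. Fix $x_0=0$ and $(x_1,\dots,x_k)\in P(L_0,\dots,L_k)$; if
$k=0$ there is nothing to choose. The compact convex set
\[
A=\bigcap_{i=0}^k(x_i+L_i-rK)
\]
consists of those $y$ for which $y+rK$ meets each of the bodies $x_i+L_i$.
Thus $A$ is the fiber of $P(L_0,\dots,L_k,rK)$ over $(x_1,\dots,x_k)$.

Let $Q$ be as in Lemma \ref{lem:fiber} and take $(p,q)\in Q$. There is
$y\in A$ with $y\in p+(a-r)K$, and by convexity
\[
y+rK\subseteq p+(a-r)K+rK=p+aK .
\]
Hence $p+aK$ meets each $x_i+L_i$. The same is true of $q+bK$, possibly with
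a different $y$, and these two bodies meet each other. Therefore $Q$ is
contained in the fiber of $P(L_0,\dots,L_k,aK,bK)$ over $(x_1,\dots,x_k)$.
Applying the lemma and integrating over $(x_1,\dots,x_k)$ we obtain
\[
|P(L_0,\dots,L_k,aK,bK)|\ge(a+b)^n|K|\,|P(L_0,\dots,L_k,rK)| .
\]
Since $(a+b)^n|K|=|aK||bK|/|rK|$, this is the required inequality.
\end{proof}

\section{Surface area measures and the equality cases}\label{sec:equality}

Lemma \ref{lem:fiber} leads to pairs of bodies whose translates have
centrally symmetric intersections. Such pairs were classified by Soltan
\cite{Soltan}. We only need a special case of his theorem, for which surface
area measures give a short proof:

\begin{prop}\label{prop:rigidity}
Let $K,M\subseteq\RR^n$ be convex bodies with $w_M(u)>w_K(u)$ for all
$u\in\Sn$. Assume that for almost every $z$ the set $G_z=K\cap(M+z)$ is
centrally symmetric or has no interior points. Then $K$ is a parallelotope.
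\end{prop}

\begin{proof}
We may assume that $n\ge2$ and that $0$ is an interior point of $M$. The set
$G_z$ has interior points exactly when $z$ lies in the interior of $K-M$. For
all other $z$ we put $S_{G_z}=0$. Then $S_{G_z}$ is even for almost every
$z$.

Since $|\partial M|=0$, Fubini's theorem shows that
$\HH^{n-1}(\partial K\cap(\partial M+z))=0$ for almost every $z$. The
boundary of $K-M$ is a null set as well. Consequently, for almost every $z$
and all Borel functions $\eta\ge0$,
\begin{equation}\label{eq:split}
\begin{split}
\int\eta\dd S_{G_z}={}&\int_{\partial K}\eta(n_K(x))\oo_M(x-z)\dd\HH^{n-1}(x)\\
&+\int_{\partial M}\eta(n_M(y))\oo_K(y+z)\dd\HH^{n-1}(y).
\end{split}
\end{equation}

For $u\in\Sn$ consider the open interval
\[
I_u=\big(h_K(u)-h_M(u),\ h_M(-u)-h_K(-u)\big).
\]
It is non-empty by the assumption on the widths, and $I_{-u}=-I_u$. Define a
finite measure $\nu$ on $D=\{(u,t):u\in\Sn,\ t\in I_u\}$ by
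\[
\int\rho\dd\nu=\int_{\RR^n}\int_{\Sn}\rho(u,\langle z,u\rangle)\dd S_{G_z}(u)\dd z,
\]
where $\rho\ge0$ is Borel and vanishes outside $D$. As the measures $S_{G_z}$
are even, $\nu$ is invariant under $(u,t)\mapsto(-u,-t)$.

Let us compute $\nu$ from \eqref{eq:split}. If $u=n_M(y)$ and
$\langle z,u\rangle\in I_u$, then $\langle y+z,u\rangle>h_K(u)$, so
$y+z\notin K$. The second integral therefore contributes nothing. In the
first one we substitute $y=x-z$ and note that
$\langle z,u\rangle=h_K(u)-\langle y,u\rangle$ for $u=n_K(x)$. Writing
\[
V_u(s)=\HH^{n-1}\big(\{y\in M:\langle y,u\rangle=s\}\big),
\]
we obtain $\mathrm{d}\nu=V_u(h_K(u)-t)\dd t\dd S_K(u)$. The invariance of
$\nu$ now reads
\begin{equation}\label{eq:invariance}
V_u(h_K(u)-t)\dd t\dd S_K(u)=V_u(-h_K(-u)-t)\dd t\dd S_{-K}(u)
\qquad\text{on }D .
\end{equation}

By Brunn's theorem $V_u^{1/(n-1)}$ is positive and concave on
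$J_u=(-h_M(-u),h_M(u))$. Put $s=-h_K(-u)-t$. Then $t\in I_u$ exactly when
both $s$ and $s+w_K(u)$ belong to $J_u$. Let $\alpha$ and $1-\alpha$ be the
densities of $S_K$ and $S_{-K}$ with respect to their sum. By
\eqref{eq:invariance} and the continuity of $V_u$ on $J_u$, for $S_K$-almost
every $u$ we have
\[
\alpha(u)\,V_u(s+w_K(u))=(1-\alpha(u))\,V_u(s)
\qquad\text{whenever }s,\ s+w_K(u)\in J_u .
\]

Fix such a direction $u$. Since $V_u$ is positive on $J_u$, we must have
$0<\alpha(u)<1$. The right derivative of the concave function $\log V_u$
therefore takes the same value at $s$ and at $s+w_K(u)$. As it is monotone,
it is constant between these points. Varying $s$, we see that it is constant
on all of $J_u$. Thus $V_u^{1/(n-1)}$ is both exponential and concave, so it
is constant, and $V_u\equiv|M|/w_M(u)$ on $J_u$.

By compactness $V_u$ is upper semi-continuous, so the two faces of $M$ with
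normals $\pm u$ have area at least $|M|/w_M(u)$. Hence the pair $\{u,-u\}$
contributes at least $|M|$ to the integral $\int h_M\dd S_M=n|M|$. As
$h_M>0$, there are at most $n$ such pairs.

We have shown that $S_K$ is concentrated on at most $n$ pairs of antipodal
points. It is not concentrated on a great subsphere, so these are
$\pm u_1,\dots,\pm u_n$ for a basis $u_1,\dots,u_n$. Let $\Pi\supseteq K$ be
the circumscribed parallelotope with these facet normals. Minkowski's first
inequality gives
\[
|K|=\frac1n\int h_K\dd S_K=\frac1n\int h_\Pi\dd S_K\ge|K|^{1-1/n}|\Pi|^{1/n}.
\]
Hence $|\Pi|\le|K|$ and $K=\Pi$.
\end{proof}

\begin{proof}[End of the proof of Theorem \ref{thm:merge}]
Assume that $k=0$ and that equality holds. Then equality holds in Lemma
\ref{lem:fiber} for $A=L_0-rK$. The body $M=\frac1rA$ has width
$w_M=\frac1rw_{L_0}+w_K>w_K$, so Proposition \ref{prop:rigidity} shows that
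$K$ is a parallelotope.
\end{proof}

To see that our inequalities are sharp we compute $|P|$ for boxes:

\begin{lem}\label{lem:boxes}
If $K_i=\prod_{l=1}^n[0,r_{il}]$ for $0\le i\le m$, then
\[
|P(K_0,\dots,K_m)|=\prod_{l=1}^n\Big(\sum_{i=0}^m\prod_{j\ne i}r_{jl}\Big).
\]
\end{lem}

\begin{proof}
The set $P$ is a product over the coordinates, so we may take $n=1$. The
intervals $[x_i,x_i+r_i]$ meet pairwise if and only if the largest left
endpoint belongs to all of them. Up to a null set we can partition $P$
according to the index $i$ of this endpoint. The $i$-th part is given by
$0\le x_i-x_j\le r_j$ for all $j\ne i$, and so has measure
$\prod_{j\ne i}r_j$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
We use induction on $m$. The case $m=1$ is \eqref{eq:BM}. If $m\ge2$ then two
of the bodies are homothetic, and after a translation they have the form $aK$
and $bK$. Replace them by the single body $rK$, where $r=ab/(a+b)$. By
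Theorem \ref{thm:merge} this does not increase the left hand side of
\eqref{eq:main}. The right hand side is unchanged, since $1/r=1/a+1/b$, and
so is the set of homothety classes that occur. This proves the inequality.

Assume now that $m\ge2$ and that equality holds. Then every step of the
induction is an equality. In the last step a triple $(L,aK,bK)$ is replaced
by the pair $(L,rK)$, so $K$ is a parallelotope by Theorem \ref{thm:merge}.
Equality in \eqref{eq:BM} for the last pair shows that $L$ is homothetic to
$-K$, which is a translate of $K$. Each original body is homothetic to $K$ or
to $L$, so they are all homothetic parallelotopes.

Conversely, applying an invertible linear map to all the bodies multiplies
both sides of \eqref{eq:main} by the same factor. It is therefore enough to
verify equality for homothetic cubes, and this is Lemma \ref{lem:boxes}.
\end{proof}

For Theorem \ref{thm:functional} we pass to level sets, as is done in
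\cite{Rotem} for the sup-convolution with a ball.

\begin{proof}[Proof of Theorem \ref{thm:functional}]
For $0<s<\max f$ the set $L_s=\{f\ge s\}$ is a convex body. By upper
semi-continuity $f_t(x)=\max_{x+tK}f$, so $f_t(x)\ge s$ exactly when $x+tK$
meets $L_s$. Hence $\{f_r\ge s\}=P(L_s,rK)$ and
\[
\big\{x\in\Omega:\ \min_if_{r_i}(x_i)\ge s\big\}=P(L_s,r_1K,\dots,r_mK).
\]
Applying Theorem \ref{thm:merge} $m-1$ times we get
\begin{equation}\label{eq:level}
|P(L_s,r_1K,\dots,r_mK)|\ge\frac{|r_1K|\cdots|r_mK|}{|rK|}\,|P(L_s,rK)|,
\end{equation}
and integration over $s$ proves the inequality.

An integrable log-concave function with positive integral decays
exponentially, so $\int f_r<\infty$. Equality in the theorem therefore
implies equality in \eqref{eq:level} for almost every $s$. The last
application of Theorem \ref{thm:merge} has $k=0$, so $K$ is a parallelotope.
If $K$ and $L_s$ are parallelotopes with the same edge directions, then
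\eqref{eq:level} is an equality by Lemma \ref{lem:boxes}, after a linear
change of variables.
\end{proof}

\begin{rem}\label{rem:common}
Let $B^n$ be the Euclidean unit ball, and let $C$ be the set of all
$(x_1,x_2)$ for which $B^n$, $x_1+B^n$ and $x_2+B^n$ have a common point.
Then $C$ is the image of $(B^n)^3\subseteq\sqrt3B^{3n}$ under the map
$T(y_0,y_1,y_2)=(y_0-y_1,y_0-y_2)$. Since $\det(TT^*)=3^n$, we have
$|C|\le3^{3n/2}|B^{2n}|$. By Stirling's formula
\[
|C|^{1/n}\le\Big(\frac{3\sqrt3}{2}+o(1)\Big)|B^n|^{2/n}
\qquad\text{as }n\to\infty .
\]
For large $n$ this is less than the lower bound $3|B^n|^{2/n}$ that Theorem
\ref{thm:main} gives for $|P(B^n,B^n,B^n)|^{1/n}$.
\end{rem}

\section{Random points and rearrangement inequalities}\label{sec:random}

Let $K$ be the unit ball of a norm $\|\cdot\|_K$ on $\RR^n$, and let
$X_1,X_2,\dots$ be independent and uniformly distributed in $K$. How far
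apart are these points, when distances are measured in the same norm?

One extreme case is well understood. By the Riesz rearrangement inequality,
the probability $\PP(\|X_1-X_2\|_K\le t)$ is largest for the Euclidean norm.
For this comparison and its consequences see Arias-de-Reyna, Ball and Villa
\cite{ABV} and Gluskin and Milman \cite{GM}. The inequality of \cite{BLL}
gives the same conclusion for the diameter of any number of points.

Symmetrizing $K$ leads to the ball, so it does not identify the other
extreme. Sharp results in that direction, with the cube as an extremizer,
include the recent solution of the symmetric Mahler conjecture
(\cite{OpenAIMahler}) and the symmetric Zhang inequality of Li and Huang
(\cite{LH}). Our second main theorem determines the other extreme for
diameters. It holds without symmetry, if distances are measured relative to
the difference body:

\begin{thm}\label{thm:diameter}
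Let $X_1,\dots,X_m$, $m\ge2$, be independent and uniformly distributed in a
convex body $K\subseteq\RR^n$. Then for every $0<t<1$,
\[
\PP\big(X_i-X_j\in t(K-K)\text{ for all }i,j\big)
\ge\big(mt^{m-1}-(m-1)t^m\big)^n .
\]
For any given $m$ and $t$, equality holds if and only if $K$ is a
parallelotope.
\end{thm}

When $K=-K$ the event in question is $\max_{i,j}\|X_i-X_j\|_K\le2t$. For
example, taking $m=2$ and $t=1/2$ we see that every origin-symmetric convex
body satisfies
\[
\PP(X_1+X_2\in K)\ge(3/4)^n .
\]
This last estimate is a special case of a reverse form of the Riesz
inequality:

\begin{thm}\label{thm:riesz}
Let $K\subseteq\RR^n$ be an origin-symmetric convex body with $|K|=2^n$, and
let $\phi_1,\phi_2,\phi_3:[0,\infty)\to[0,\infty)$ be non-increasing. Then
\begin{multline*}
\iint\phi_1(\|x\|_K)\,\phi_2(\|y\|_K)\,\phi_3(\|x-y\|_K)\dd x\dd y\\
\ge\iint\phi_1(\|x\|_\infty)\,\phi_2(\|y\|_\infty)\,\phi_3(\|x-y\|_\infty)\dd x\dd y .
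\end{multline*}
\end{thm}

The theorem applies in particular to any three even log-concave functions
whose level sets are dilates of one body. A different, one-dimensional
reversal of the Riesz inequality appears in the work of Fu and Li \cite{FL}.

Let us explain how Theorem \ref{thm:riesz} relates to a well known open
problem, and where it stops. Let $U_1,U_2,\dots$ be independent and uniform
in $[-1,1]$. Applied to indicator functions, the theorem says that
\begin{equation}\label{eq:sums}
\PP\Big(\Big\|\sum_{j=1}^ka_jX_j\Big\|_K\le c\Big)
\ge\PP\Big(\Big|\sum_{j=1}^ka_jU_j\Big|\le c\Big)^n
\end{equation}
for $k=2$, all $a_j,c>0$ and all origin-symmetric $K$. Suppose that
\eqref{eq:sums} were known for every $k$. Taking $a_j=k^{-1/2}$, and letting
first $k\to\infty$ and then $c\to0$, we would obtain
\[
|K|^2\ge12^n\det\operatorname{Cov}(X_1).
\]
This is the conjecture that the cube has the largest isotropic constant among
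symmetric bodies. The corresponding statement for general bodies and the
simplex was proved in \cite{OpenAIslicing}. We have not been able to prove
\eqref{eq:sums} for $k\ge3$, and the conjecture on the cube is not settled
here.

\section{Extremality of the cube}\label{sec:cube}

Both results follow from Theorem \ref{thm:main}. For the first we use the two
homothety classes of $K$ and $-K$.

\begin{proof}[Proof of Theorem \ref{thm:diameter}]
Take $K_0=(1-t)K$ and $K_1=\dots=K_m=-tK$. For $i,j\ge1$ we have $K_0-K_i=K$
and $K_j-K_i=t(K-K)$. Hence
\[
P(K_0,\dots,K_m)=\big\{x\in K^m:\ x_i-x_j\in t(K-K)\text{ for all }i,j\big\},
\]
and the probability in the theorem is $|P(K_0,\dots,K_m)|/|K|^m$. By Theorem
\ref{thm:main} its $n$-th root is at least
\[
t^m+m(1-t)t^{m-1}=mt^{m-1}-(m-1)t^m .
\]
Equality holds exactly when $K$ and $-K$ are homothetic parallelotopes, that
is, when $K$ is a parallelotope.
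\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:riesz}]
By monotone convergence we may assume that the functions $\phi_i$ have
bounded support. By the layer cake representation, and since boundaries of
convex bodies are null sets, it is enough to show that for all $a,b,c>0$ the
quantity
\[
R_K(a,b,c)=\big|\{(x,y):\ x\in aK,\ y\in bK,\ x-y\in cK\}\big|
\]
is at least its value for the cube $[-1,1]^n$.

Assume first that one of the numbers $a,b,c$ is at least the sum of the other
two. Then the corresponding constraint follows from the remaining two. Any
two of the vectors $x,y,x-y$ form a volume preserving system of coordinates
on $\RR^{2n}$. So in this case $R_K(a,b,c)$ depends on $K$ only through its
volume, and we have equality.

Otherwise there are $r_0,r_1,r_2>0$ such that $a=r_0+r_1$, $b=r_0+r_2$ and
$c=r_1+r_2$. Since $K=-K$, we have $R_K(a,b,c)=|P(r_0K,r_1K,r_2K)|$. Theorem
\ref{thm:main} now gives
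\[
R_K(a,b,c)\ge4^n(r_0r_1+r_0r_2+r_1r_2)^n,
\]
with equality if and only if $K$ is a parallelotope.
\end{proof}

\end{document}
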